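\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\title{Single-cell flat bands and the signs of eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabri and Youssef proved that every eigenvalue of a graph on $n$ vertices is a single-cell flat band of a periodic graph with $2n$ vertices per cell, and that this cell size is optimal. We give a short proof, based on the signs of the eigenvector, which shows optimality for every $n$. We also recover their characterization of single-cell flat bands and their lists for cells of up to five vertices. No Floquet theory, enumeration of graphs or numerical computation is needed.
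\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a \emph{periodic graph}: a connected, locally finite, simple graph in a Euclidean space, invariant under a lattice of translations of rank $d\ge1$, whose vertex set is the disjoint union of the translates of a finite cell $V_f$. Put $\nu=|V_f|$. An eigenvalue of the adjacency operator $\cA_\Gamma$ on $\ell^2(\Gamma)$ is called a \emph{flat band}. It is a \emph{single-cell flat band} if it has an eigenvector supported in $V_f$. Physicists know such eigenvectors as compact localized states, and have devised many ways to produce them, mostly by tuning weights on the edges \cite{FLBMD,MAPGF,RMS}.

Here all weights equal $1$, and the question is how large the cell must be to carry a given eigenvalue. Following Sabri and Youssef \cite{SY}, we write $\cF_\nu^s$ for the set of single-cell flat bands of all pairs $(\Gamma,V_f)$ with $|V_f|=\nu$.

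\subsection{Main results}
Our main purpose is to reprove the optimal generator theorem of \cite{SY}, together with the description of $\cF_\nu^s$ on which its optimality rested. Statement numbers of \cite{SY} refer to the arXiv version. We prove the following.

\begin{enumerate}[(1)]
\item The eigenvalues of any graph on $n$ vertices lie in $\cF_{2n}^s$. For every $n$, the number $2n$ cannot be lowered. This contains \cite[Th.~3.1]{SY}. (Section~\ref{sec:gens}).
\item The set $\cF_\nu^s$ is characterized by the vanishing of a partial sum of an eigenvector. This contains \cite[Th.~4.6, Cor.~4.7, Th.~4.9]{SY}. (\S\ref{sec:crit}).
\item We have $\cF_1^s=\emptyset$, $\cF_2^s=\cF_3^s=\{0,-1\}$ and $\cF_4^s=\cF_5^s=\{0,\pm1,-2,\frac{-1\pm\sqrt5}{2}\}$, as found in \cite[\S4 and App.~A]{SY}. (\S\ref{sec:small}).
\item A local symmetry with $r$ cycles produces $\nu-r$ single-cell flat bands, which is \cite[Th.~6.3]{SY}. (Section~\ref{sec:symm}).
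\end{enumerate}

The constructions in \cite{SY} are already short, and we use one of them (Lemma~\ref{lem:build}). The gain is in showing that a value does \emph{not} occur. In \cite{SY}, optimality is read off from the lists in (3). These are obtained from a criterion proved with Floquet matrices, a reduction of the disconnected cells, and an inspection, partly numerical, of the eigenvectors of $32$ graphs on three to five vertices. We replace this by one observation: a finitely supported eigenvector takes each sign at least $\lambda+1$ times. Optimality follows at once, independently of the lists. The lists in turn follow because all conjugates of a band in $\cF_5^s$ lie in $[-2,1]$.

Our tools are classical. Splitting an eigenvector by sign is a standard way to bound graph eigenvalues, see Powers \cite{Pow}. The inequality in Lemma~\ref{lem:sign} is the counterpart of Hong's bound $\lambda_2\le \frac n2-1$ for the second eigenvalue of a graph on $n$ vertices \cite{Hong}, and \eqref{e:product} is Constantine's bound on the least eigenvalue \cite{Con}. Conjugating an eigenvector subject to a rational constraint is familiar from the study of main eigenvalues, surveyed in \cite{Row}. Trapping algebraic integers with a small integer polynomial goes back at least to Fekete \cite{Fek}. Everything we need from these ideas is proved below. We know of no earlier use of them for (1) or (3).

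The paper \cite{SY} also discusses eigenvectors spread over several cells and the rarity of flat bands under perturbation. We do not treat these topics; for the latter, see the subsequent work of Faust and Liu \cite{FL} and of Faust and Kachkovskiy \cite{FK}.

\section{Generalities}\label{sec:gen}

An eigenvector of a graph is a nonzero function $\psi$ on its vertices such that
\begin{equation}\label{e:eigen}
\lambda\psi(v)=\sum_{u\sim v}\psi(u)\qquad\text{for every vertex } v\,.
\end{equation}
All eigenvectors below have finite support, so $\lambda$ is real. We may take $\psi$ real as well, by passing to its real or imaginary part. A set of vertices is identified with the subgraph it induces.

\begin{lem}\label{lem:sign}
Let $\psi$ be a finitely supported eigenvector, with eigenvalue $\lambda$, of an infinite, connected, locally finite graph.
\begin{enumerate}[\rm(i)]
\item There is a nonempty subset $S$ of the support with $\sum_{v\in S}\psi(v)=0$.
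\item If $\psi$ is real, the sets $P=\{\psi>0\}$ and $N=\{\psi<0\}$ are nonempty, and each has at least $\lambda+1$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
The graph is connected and the support is a proper subset, so some vertex $w$ outside the support has a neighbor in it. Let $S$ be the set of all such neighbors of $w$. Then (i) is \eqref{e:eigen} at $w$.

By (i), a real $\psi$ takes both signs. At a vertex $v$ where $\psi$ is largest,
\[
\lambda\psi(v)=\sum_{u\sim v}\psi(u)\le\sum_{u\in P\setminus\{v\}}\psi(u)\le(|P|-1)\,\psi(v)\,.
\]
So $|P|\ge\lambda+1$. Apply this to $-\psi$ to get $|N|\ge\lambda+1$.
\end{proof}

In the other direction, a vanishing sum is all one needs to build a periodic graph. The construction is that of \cite[Th.~4.6]{SY}, where it is written as a Floquet matrix.

\begin{lem}\label{lem:build}
Let $\psi$ be an eigenvector, with eigenvalue $\lambda$, of a graph $G$ on $\nu$ vertices. If a set $S$ meets every component of $G$ and $\sum_{v\in S}\psi(v)=0$, then $\lambda\in\cF_\nu^s$.
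\end{lem}
\begin{proof}
Take copies $G_k$ of $G$ for $k\in\Z$, placing the $i$-th vertex of $G_k$ at $k+i/\nu\in\R$. Let $S_k$ be the copy of $S$ in $G_k$, and join every vertex of $S_k$ to every vertex of $S_{k+1}$. The resulting graph is connected, since $\bigcup_kS_k$ is connected and each vertex has a path to it. It is therefore periodic, with cell $G_0$.

Put $\psi$ on $G_0$ and extend it by zero. Then \eqref{e:eigen} holds on $G_0$ by assumption. It holds at any other vertex because the set of its neighbors in $G_0$ is either empty or $S_0$.
\end{proof}

\section{Generators}\label{sec:gens}

\begin{thm}\label{thm:main}
Let $G_F$ be a graph on $n$ vertices. Each eigenvalue of $G_F$ is a flat band of a periodic graph with $\nu=2n$, with an eigenvector supported in $V_f$.

This is optimal for every $n\ge1$: the eigenvalue $n-1$ of the complete graph $K_n$ is not a single-cell flat band of any periodic graph with $\nu<2n$.
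\end{thm}

The optimality statement in \cite[Th.~3.1]{SY} asks for a single graph $G_F$, and the one given there has $n=3$.

\begin{proof}
Let $\phi$ be an eigenvector of $G_F$. Apply Lemma~\ref{lem:build} to the disjoint union $G$ of two copies of $G_F$, with $\psi=(\phi,-\phi)$ and $S$ the set of all vertices.

For optimality, Lemma~\ref{lem:sign} shows that a real single-cell eigenvector with eigenvalue $n-1$ has $|P|\ge n$ and $|N|\ge n$. Hence $\nu\ge2n$.
\end{proof}

\section{Single-cell flat bands}\label{sec:single}

\subsection{The criterion}\label{sec:crit}

\begin{thm}\label{thm:crit}
If a periodic graph has an eigenvector $\psi$ supported in $V_f$, then $\psi$ is an eigenvector of $\cA_{V_f}$ with the same eigenvalue, and it sums to zero over a nonempty subset of $V_f$. Moreover, for $\lambda\in\R$ and $\nu\ge1$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\lambda\in\cF_\nu^s$.
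\item Some infinite, connected, locally finite graph has an eigenvector for $\lambda$ supported on at most $\nu$ vertices.
\item Some graph $G$ on $\nu$ vertices has an eigenvector for $\lambda$ which sums to zero over a set $S$ meeting every component of $G$.
\end{enumerate}
\end{thm}

The first sentence, together with (c)$\Rightarrow$(a) for connected $G$, is \cite[Th.~4.6]{SY}. The coefficients $\delta_i\in\{0,1\}$ used there form the indicator of $S$.

\begin{proof}
The first sentence follows from \eqref{e:eigen} on $V_f$ and Lemma~\ref{lem:sign}(i). Clearly (a) implies (b), and (c) implies (a) by Lemma~\ref{lem:build}.

Assume (b) and take $S$ from Lemma~\ref{lem:sign}(i). Let $G$ be the union of those components of the support which meet $S$. The restriction of $\psi$ to $G$ is an eigenvector for $\lambda$. If $|G|<\nu$, add isolated vertices carrying the value $0$, and include them in $S$. This gives (c).
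\end{proof}

\begin{cor}\label{cor:increase}
We have $\cF_\nu^s\subseteq\cF_{\nu+1}^s$. Suppose that $\lambda\notin\cF_\nu^s$ is a single-cell flat band of $(\Gamma,V_f)$ with $|V_f|=\nu+1$. Then $V_f$ is either connected or has two components of equal size, and $\lambda$ is an eigenvalue of each component.
\end{cor}
\begin{proof}
The inclusion is clear from (b). Again by (b), the eigenvector for $\lambda$ has no zero in $V_f$. So $\lambda$ is an eigenvalue of each component $C$ of $V_f$, and $\lambda\in\cF^s_{2|C|}$ by Theorem~\ref{thm:main}. This forces $2|C|\ge\nu+1$.
\end{proof}

\begin{cor}\label{cor:conj}
Every $\lambda\in\cF_\nu^s$ is an algebraic integer whose conjugates all lie in $\cF_\nu^s$.
\end{cor}
\begin{proof}
Take $G$ and $S$ as in (c). Being an eigenvalue of $\cA_G$, $\lambda$ is an algebraic integer with real conjugates. The linear system $\cA_G\psi=\lambda\psi$, $\sum_{v\in S}\psi(v)=0$ has a nonzero solution, hence one with entries in $\Q(\lambda)$. The field embedding which sends $\lambda$ to a conjugate $\lambda'$ turns it into a nonzero solution for $\lambda'$. So $\lambda'$ satisfies (c).
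\end{proof}

\subsection{Small cells}\label{sec:small}

\begin{thm}\label{thm:lists}
We have $\cF_1^s=\emptyset$, $\cF_2^s=\cF_3^s=\{0,-1\}$ and
\[
\cF_4^s=\cF_5^s=\Big\{0,\,1,\,-1,\,-2,\,\frac{-1+\sqrt5}{2},\,\frac{-1-\sqrt5}{2}\Big\}\,.
\]
\end{thm}

In particular, the eigenvalues $\pm\sqrt2$ of the path on three vertices require $\nu\ge6$. This is the example of optimality given in \cite{SY}. To prove the theorem, we first locate the bands.

\begin{lem}\label{lem:interval}
We have $\cF_3^s\subset[-\sqrt2,0]$ and $\cF_5^s\subset[-2,1]$.
\end{lem}
\begin{proof}
Let $\psi$ be a real single-cell eigenvector for $\lambda$. Lemma~\ref{lem:sign} gives $\lambda\le\min(|P|,|N|)-1$, whence both upper bounds. Now let $\lambda=-\mu<0$, and put $s=\sum_P\psi$ and $t=\sum_N|\psi|$. By \eqref{e:eigen},
\begin{equation}\label{e:pointwise}
\mu\,\psi(v)\le t\quad(v\in P)\,,\qquad\qquad \mu\,|\psi(v)|\le s\quad(v\in N)\,.
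\end{equation}
Summing, $\mu s\le|P|\,t$ and $\mu t\le|N|\,s$. Hence
\begin{equation}\label{e:product}
\mu^2\le|P|\,|N|\,,
\end{equation}
which settles $\nu=3$.

Suppose that $\nu=5$ and $\mu>2$. By \eqref{e:product}, after changing the sign of $\psi$ if necessary, $P=\{p,q\}$ and $N=\{n_1,n_2,n_3\}$. Write $a=\psi(p)\ge b=\psi(q)$ and $x_i=-\psi(n_i)$. By \eqref{e:pointwise}, $2a<t$ and $2x_i<a+b$. As $t-x_i$ is the sum of the other two $x_j$, we get
\begin{equation}\label{e:chain}
x_i<a<t-x_i<a+b<t\qquad(i=1,2,3)\,.
\end{equation}
By Lemma~\ref{lem:sign}(i), one of the numbers $b$, $a$, $a+b$ equals one of the numbers $x_i$, $t-x_i$, $t$. The only case left by \eqref{e:chain} is $b=x_i$, say $b=x_1$.

Add the equations \eqref{e:eigen} at $q$ and at $n_1$. This gives $0=\sum_u c(u)\psi(u)$, where $c(u)$ is the number of neighbors of $u$ in $\{q,n_1\}$. The terms of $q$ and $n_1$ cancel, so
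\begin{equation}\label{e:last}
c(p)\,a=c(n_2)\,x_2+c(n_3)\,x_3\,.
\end{equation}
Here $c(p)\ge1$, since otherwise \eqref{e:eigen} at $n_1$ would give $\mu x_1\le b=x_1$. Each term on the right is less than $a$. This is clear if $c(n_i)\le1$, while if $c(n_i)=2$, then \eqref{e:eigen} at $n_i$ gives $\mu x_i\le a+b-x_1=a$. It follows that $c(p)=1$ and that neither term vanishes. But then \eqref{e:last} gives $a\ge x_2+x_3=t-x_1$, contradicting \eqref{e:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
An eigenvector takes both signs, so $\cF_1^s=\emptyset$. Theorem~\ref{thm:main} with $K_1$ and $K_2$ gives $0\in\cF_2^s$ and $1\in\cF_4^s$. For the other values, apply Lemma~\ref{lem:build}, with $S$ the set of all vertices, to
\begin{itemize}
\item an edge, with $\psi=(1,-1)$ and $\lambda=-1$;
\item the $4$-cycle, with $\psi=(1,-1,1,-1)$ and $\lambda=-2$;
\item the path on four vertices, with $\psi=(1,\lambda,-\lambda,-1)$ and $\lambda^2+\lambda=1$.
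\end{itemize}
As the sets $\cF_\nu^s$ increase, it remains to exclude further values from $\cF_3^s$ and $\cF_5^s$.

If $f\in\Z[x]$ satisfies $|f|<1$ on $\cF_\nu^s$, then $f$ vanishes on $\cF_\nu^s$. Indeed, for $\lambda\in\cF_\nu^s$, Corollary~\ref{cor:conj} shows that the norm $\prod_{\lambda'}f(\lambda')$, taken over the conjugates of $\lambda$, is an integer of modulus less than $1$. So it is zero, and $f(\lambda)=0$.

For $\nu=3$, take $f=x(x+1)$, which maps $[-\sqrt2,0]$ into $[-\frac14,2-\sqrt2]$. For $\nu=5$, put $y=x^2+x-1$ and take
\[
f=y^3-y=x(x+1)(x-1)(x+2)(x^2+x-1)\,.
\]
If $x\in[-2,1]$, then $y\in[-\frac54,1]$. We have $|f|=|y|(1-y^2)<1$ when $|y|\le1$, and $|f|\le\frac54\cdot\frac9{16}<1$ when $-\frac54\le y\le-1$. In both cases Lemma~\ref{lem:interval} gives $|f|<1$ on $\cF_\nu^s$, and the roots of $f$ are the listed values.
\end{proof}

Sabri and Youssef ask whether $\cF^s_{2k+1}=\cF^s_{2k}$ for all $k$. The argument above does not decide this for $k\ge3$.

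\section{Flat bands from symmetry}\label{sec:symm}

A \emph{local symmetry} of $(\Gamma,V_f)$ is a nontrivial automorphism $\phi$ of the graph $V_f$ such that, for all $v\in V_f$, the vertices $v$ and $\phi(v)$ have the same neighbors outside $V_f$. This restates \cite[(6.1)]{SY}. The decomposition by orbits used below comes from \cite{RMS,SY}; we only observe that it can be carried out on the cell itself, with no Floquet matrix.

\begin{thm}\label{thm:symm}
If $(\Gamma,V_f)$ has a local symmetry with $r$ cycles, fixed points included, then $\Gamma$ has at least $\nu-r$ single-cell flat bands, counted with multiplicity.
\end{thm}
\begin{proof}
The $\phi$-invariant functions on $V_f$ form an $r$-dimensional space $W$, which is preserved by the symmetric matrix $\cA_{V_f}$. So $W^\perp$ has a basis of $\nu-r$ eigenvectors of $\cA_{V_f}$, and each of them sums to zero over every cycle of $\phi$. For any vertex outside $V_f$, the set of its neighbors in $V_f$ is a union of cycles. Hence these eigenvectors, extended by zero, satisfy \eqref{e:eigen} on all of $\Gamma$.
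\end{proof}

\begin{thebibliography}{99}

\bibitem{Con} G.~Constantine, \emph{Lower bounds on the spectra of symmetric matrices with nonnegative entries}, Linear Algebra Appl. \textbf{65} (1985), 171--178.

\bibitem{FK} M.~Faust and I.~Kachkovskiy, \emph{Absence of flat bands for discrete periodic graph operators with generic potentials}, arXiv:2509.01927.

\bibitem{FL} M.~Faust and W.~Liu, \emph{Rare flat bands for periodic graph operators}, arXiv:2503.03632.

\bibitem{Fek} M.~Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{17} (1923), 228--249.

\bibitem{FLBMD} S.~Flach, D.~Leykam, J.~D. Bodyfelt, P.~Matthies and A.~S. Desyatnikov, \emph{Detangling flat bands into Fano lattices}, EPL \textbf{105} (2014), 30001.

\bibitem{Hong} Y.~Hong, \emph{Bounds of eigenvalues of a graph}, Acta Math. Appl. Sinica (English Ser.) \textbf{4} (1988), 165--168.

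\bibitem{MAPGF} W.~Maimaiti, A.~Andreanov, H.~C. Park, O.~Gendelman and S.~Flach, \emph{Compact localized states and flat-band generators in one dimension}, Phys. Rev. B \textbf{95} (2017), 115135.

\bibitem{Pow} D.~L. Powers, \emph{Graph partitioning by eigenvectors}, Linear Algebra Appl. \textbf{101} (1988), 121--133.

\bibitem{RMS} M.~R\"ontgen, C.~V. Morfonios and P.~Schmelcher, \emph{Compact localized states and flat bands from local symmetry partitioning}, Phys. Rev. B \textbf{97} (2018), 035161.

\bibitem{Row} P.~Rowlinson, \emph{The main eigenvalues of a graph: a survey}, Appl. Anal. Discrete Math. \textbf{1} (2007), 455--471.

\bibitem{SY} M.~Sabri and P.~Youssef, \emph{Flat bands of periodic graphs}, J. Math. Phys. \textbf{64} (2023), 092101; arXiv:2304.06465.

\end{thebibliography}

\end{document}
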